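# Super-logarithmic enstrophy dissipation for the 2D Navier–Stokes equations with $H^1$ vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong and Yoneda constructed vorticities, bounded in $H^1(\mathbb T^2)$, whose enstrophy dissipation is at least $c\nu(\log\frac1\nu)^{c_0}$ along a sequence $\nu\to0$. We improve this to $\nu\exp(c(\log\frac1\nu)^{1/4})$ for every small $\nu$. Almost the same rate is attained by one fixed, arbitrarily small datum in $H^1\cap C^0$, for all small viscosities and at every positive time. The mechanism is a symmetry-breaking front that travels from small to large scales and sustains a large strain behind it.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\mathbb Z)^2$ consider
$$
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu,\qquad u^\nu=\mathcal B\omega^\nu:=\nabla^\perp\Delta^{-1}\omega^\nu, \tag{1}
$$
with bounded mean-zero data, where $\nabla^\perp=(-\partial_2,\partial_1)$. For $\nu=0$ we take the Yudovich solution. Write $\|\cdot\|_p$ for the $L^p$ norm, and set
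$$
\mathcal D_\nu(T)=\frac\nu T\int_0^T\|\nabla\omega^\nu(t)\|_2^2\,dt,\qquad L=\log\frac1\nu .
$$
We ask how large the enstrophy dissipation $\mathcal D_\nu(T)$ can be when $T$ is fixed and the data are bounded in $H^1$. For the heat equation it is $O(\nu)$.

### Known results

Jeong and Yoneda [10] found smooth data $\omega_{0,n}$, bounded in $H^1\cap L^\infty$, and viscosities $\nu_n\to0$ such that
$$
\mathcal D_{\nu_n}(T)\gtrsim \nu_n\,(\log(1/\nu_n))^{c_0}
$$
for an absolute constant $c_0>0$. To my knowledge this is the best lower bound to date. It is quoted with exponent $1/2$ by Matharu, Protas and Yoneda [13], who maximize $\mathcal D_\nu$ numerically. In the other direction, the estimates of Constantin, Drivas and Elgindi [3] give $\mathcal D_\nu(T)\lesssim\nu^\gamma$ on bounded subsets of $H^1\cap L^\infty$, with $\gamma>0$ depending on $T\|\omega_0\|_\infty$.

For the Euler equations, Bourgain and Li [1] and Elgindi and Jeong [6] constructed $H^1$ data whose solutions are not in $L^\infty(0,T;H^1)$ for any $T>0$. The quantitative norm inflation in [6, 10] is a power of the number of scales in the datum. Stronger losses of regularity are known for data below $H^1$ [4, 8]. Long-time growth results such as [2, 14] do not address fixed times under an $H^1$ bound.

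### New results

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. Let $M,T>0$. For every sufficiently small $\nu>0$ there is a smooth mean-zero datum with
$$
\|\omega_0^\nu\|_{H^1}\le M,\qquad \|\omega_0^\nu\|_\infty\le CML^{-1/2},
$$
whose solution satisfies
$$
\|\nabla\omega^\nu(t)\|_2\ge\exp\big(c\sqrt{MT}\,L^{1/4}\big)\qquad (T/2\le t\le T).
$$
In particular, $\mathcal D_\nu(T)\ge\nu\exp(c\sqrt{MT}\,L^{1/4})$.

Let $P_\Lambda$ be the Fourier projection onto frequencies $|\xi|\le\Lambda$.

**Theorem 2.** For every $\varepsilon>0$ there is a mean-zero $\omega_0\in H^1\cap C^0(\mathbb T^2)$, smooth away from the origin, with $\|\omega_0\|_{H^1}+\|\omega_0\|_\infty\le\varepsilon$, such that the following holds for all $0<t_0<T$.

(a) For all sufficiently small $\nu>0$,
$$
\inf_{t_0\le t\le T}\|\nabla\omega^\nu(t)\|_2\ge\exp\Big(\frac{L^{1/4}}{\log L}\Big),\qquad 
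\mathcal D_\nu(T)\ge\nu\exp\Big(\frac{L^{1/4}}{\log L}\Big).
$$

(b) For all sufficiently large $\Lambda$, the Euler solution satisfies
$$
\inf_{t_0\le t\le T}\|\nabla P_\Lambda\omega^0(t)\|_2\ge\exp\Big(\frac{(\log\Lambda)^{1/4}}{\log\log\Lambda}\Big).
$$

Thus the enhancement exceeds every power of $\log(1/\nu)$, no subsequence is needed, and the datum need not depend on $\nu$ or $T$. Part (b) implies
$$
\sum_{\xi\ne0}|\xi|^2e^{-(\log|\xi|)^\beta}|\widehat{\omega^0}(t,\xi)|^2=\infty\qquad\text{for every }t>0,\ 0<\beta<\tfrac14 .
$$
So the Euler solution instantly loses more than any number of logarithmic derivatives. This is progress on the question of further degeneration raised in [6, §4.1].

Section 5 shows that the exponent $1/4$ is optimal for the strain at the origin of odd-odd flows of small amplitude. I do not claim that it is optimal for $\mathcal D_\nu$ over all data. Whether a lower bound $\nu^{1-c}$ is possible is not settled here.

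### The idea

This paragraph is motivation only. Put $s=\log(1/|x|)$, and let $\Theta(t,s)$ be the time integral of the strain generated outside the radius $e^{-s}$. For odd-odd vorticity of small amplitude $a$, one has approximately
$$
\partial_t\partial_s\Theta=aF(\Theta),
$$
where $F$ depends on the angular profile. In [1, 6, 10] one has $F(0)>0$, so all scales act at once and are quickly flattened. We use instead the profile $-\sin4\varphi$, where $\varphi$ is the polar angle. For it, $F(0)=0$, $F'(0)=1$, and $F\ge0$ on $[0,\infty)$. This state generates no strain at the origin, but it has growing modes $e^{\kappa t+\mu s}$ with $\kappa\mu=a$. Such a mode saturates in a front that uses up the scales one after another, at speed $\kappa^2/a$ in $s$. Behind the front the strain has size $\kappa$. With $N$ scales, the $H^1$ bound allows $a\sim N^{-1/2}$. The front then lasts for unit time with $\kappa\sim N^{1/4}$.

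Several tools are borrowed. Lemma 3 is a version of the key lemma of Kiselev–Šverák [11] and Zlatoš [14]. The reduction to one angular mode is in the spirit of Elgindi [5]. The regularizing effect of rotational symmetry comes from Elgindi–Jeong [7]. Hardy's inequality is used to detect norm growth in Jeong–Kim [9]. Patching localized solutions goes back to Bourgain–Li [1].

## 2. Preliminaries

We use the following classical estimates (see [12, Chapter 3]). Let $\omega$ be a smooth mean-zero Euler solution with $|\omega|\le A$, either on $\mathbb T^2$, or on $\mathbb R^2$ with $\omega_0$ supported in $\{|x|\le2\}$. Then
$$
\begin{gathered}
\|u\|_\infty\le CA,\qquad \|\nabla u(t)\|_\infty\le CAe^{CAt}\log\big(e+\|\nabla\omega_0\|_\infty/A\big),\\
\|u(t)\|_{H^4}\le C\|\omega_0\|_{H^3}\exp\Big(C\int_0^t\|\nabla u\|_\infty\Big).
\end{gathered}\tag{2}
$$

On $\mathbb R^2$ the velocity is $K*\omega$, with $K(x)=(-x_2,x_1)/(2\pi|x|^2)$. A function is *odd-odd* if it is odd in each coordinate. The Euler flow preserves this class, and then also preserves the open first quadrant $Q$. We use polar coordinates $(r,\varphi)$ and write
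$$
s=s(x)=\log(1/r),\qquad x^*=(x_1,-x_2),\qquad z=\log(x_1/x_2)\quad(x\in Q).
$$
On $Q$ we have $\sin2\varphi=\operatorname{sech}z$, $\cos2\varphi=\tanh z$ and $|d\varphi|=\frac12\operatorname{sech}z\,dz$.

For odd-odd $f\in C_c(\mathbb R^2\setminus\{0\})$ define
$$
m_f(s)=\frac1{2\pi}\int_0^{2\pi}f\sin2\varphi\,d\varphi=\frac1\pi\int_{\mathbb R}f\operatorname{sech}^2z\,dz, \tag{3}
$$
where $f$ is evaluated on the circle $r=e^{-s}$. Define also
$$
\sigma_f(s)=\int_{-\infty}^sm_f=\frac4\pi\int_{Q\cap\{|y|>e^{-s}\}}\frac{y_1y_2}{|y|^4}f(y)\,dy .
$$

**Lemma 3.** Let $v=K*f$.

(a) If $0\le\mu\le\frac12$ and $|f(y)|\le A|y|^{-\mu}$, then $|v(x)-\sigma_f(s)x^*|\le CA|x|^{1-\mu}$.

(b) If $|f|\le A$, then on $Q$
$$
\Big|\frac{v_1}{x_1}-\sigma_f(s)\Big|+\Big|\frac{v_2}{x_2}+\sigma_f(s)\Big|\le CA(1+|z|).
$$

*Proof.* Fix $r=|x|$. Split $v=v'+v''$ into the contributions of $|y|\le2r$ and $|y|>2r$. By symmetry, the $j$-th component of each part vanishes on $\{x_j=0\}$. Differentiating the kernel gives
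$$
\nabla v''(0)=\sigma_f(s-\log2)\operatorname{diag}(1,-1),\qquad \sup_{B_r}|\nabla^2v''|\le CAr^{-1-\mu}.
$$
Also $|\sigma_f(s)-\sigma_f(s-\log 2)|\le Ar^{-\mu}$. Hence
$$
\nabla v''=\sigma_f(s)\operatorname{diag}(1,-1)+O(Ar^{-\mu})\quad\text{on }B_r .
$$
Integrate this from the origin for (a), and from the axes for (b).

For the near part, $|v'(x)|\le CA\int_{|y|\le2r}|x-y|^{-1}|y|^{-\mu}dy\le CAr^{1-\mu}$, which proves (a). When $\mu=0$, the log-Lipschitz estimate at scale $r$ gives
$$
|v_j'(x)|\le CAx_j(1+\log(r/x_j))\le CAx_j(1+|z|),
$$
which proves (b). ∎

## 3. A planar Euler flow with sustained strain

Fix $E>0$ and let $N$ be a large real number. Set
$$
a=\frac E{\sqrt N},\qquad \kappa=\frac{\sqrt{aN}}4=\frac{\sqrt E\,N^{1/4}}4,\qquad \mu=\frac a\kappa,\qquad \Phi(t,s)=a\,e^{\kappa t+\mu(s-N)} .
$$
Note that $\kappa\mu=a$ and $\mu N=16\kappa$.

Choose a smooth cutoff $0\le\chi(r)\le1$ that equals $1$ on $[e^{-N},1]$, is supported in $[e^{-N}/2,2]$, and satisfies $|r^k\chi^{(k)}|\le C$ for $k\le3$. Let $\omega$ be the Euler solution on $\mathbb R^2$ with datum
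$$
\omega_0=\bar\omega_0+w_0,\qquad \bar\omega_0=-a\chi\sin4\varphi,\qquad w_0=2a\chi\,\Phi(0,s)\sin2\varphi . \tag{4}
$$

**Proposition 4.** There are absolute constants $c_1,C>0$ such that, for $N\ge N_0(E)$ and $0\le t\le1$:

(i) $\|\nabla\omega_0\|_2\le CE$, $\|\omega\|_\infty\le2a$, $\operatorname{supp}\omega(t)\subset B_3$, $\|\nabla u\|_\infty\le CE\sqrt N$, and $\|\omega(t)\|_{H^3}\le e^{3N}$;

(ii) $\partial_1u_1(t,0)\ge c_1\sqrt E\,N^{1/4}$ if $t\ge N^{-1/5}$;

(iii) $\|\nabla\omega(t)\|_2\ge N^{-1}\exp(c_1\sqrt E\,N^{1/4}t)$.

In the proof, $\delta\in(0,1)$ is a small absolute constant fixed in Step 2. The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $E$, $N$ or $\delta$. The required size of $N$ may depend on $E$ and $\delta$.

### Step 0. Crude bounds

For large $N$ we have $|w_0|\le4a^2$, $|\omega_0|\le2a$, and $|\nabla^k\omega_0|\le Car^{-k}$ for $k\le3$. Hence $\|\nabla\omega_0\|_2^2\le Ca^2N=CE^2$ and $\|\omega_0\|_{H^3}\le Ce^{2N}$. Now (2) gives (i), with
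$$
\|\nabla u\|_\infty\le D:=CaN .
$$
Since $u_j=0$ on $\{x_j=0\}$, we have $|u_j|\le D|x_j|$. Therefore, during $[0,1]$,
$$
\text{along any trajectory, } s \text{ changes by at most } D \text{ and } z \text{ by at most } 2D. \tag{5}
$$
In particular, $\omega(t)$ is supported in $\{-\log3\le s\le N+D+1\}$. As $N\to\infty$,
$$
\kappa\to\infty,\qquad a\kappa\to0,\qquad \mu D\to0,\qquad D/N\to0,\qquad aD=CE^2 . \tag{6}
$$

### Step 1. The symmetric solution

Let $(\bar\omega,\bar u)$ be the Euler solution with datum $\bar\omega_0$. It is odd-odd and invariant under rotation by $\pi/2$. This rotation changes the sign of $\sin2\varphi$, so $m_{\bar\omega}\equiv0$. Lemma 3(a) then gives $|\bar u|\le Ca|x|$.

Put $Y(t)=\sup_x|x||\nabla\bar\omega(t,x)|$. The interior gradient estimate for $\Delta\bar u=\nabla^\perp\bar\omega$ on $B(x,|x|/2)$ gives $\|\nabla\bar u\|_\infty\le C(a+Y)$. Transport gives
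$$
Y(t)\le Y(0)\exp\Big(2\int_0^t\|\nabla\bar u\|_\infty\Big),\qquad Y(0)\le Ca .
$$
Since $a$ is small, a continuity argument yields $Y+\|\nabla\bar u\|_\infty\le Ca$ on $[0,1]$. The inverse flow map $\zeta$ thus satisfies $|\zeta(x)-x|\le Ca|x|$ and $|\nabla\zeta-I|\le Ca$. From $\bar\omega=\bar\omega_0\circ\zeta$ we obtain
$$
|\nabla\bar\omega(t,x)|\le\frac{Ca}{|x|},\qquad |\nabla\bar\omega(t,x)-\nabla\bar\omega_0(x)|\le\frac{Ca^2}{|x|}. \tag{7}
$$

### Step 2. Ahead of the front

Put $w=\omega-\bar\omega$ and $v=K*w$. Then
$$
\partial_tw+u\cdot\nabla w=-v\cdot\nabla\bar\omega . \tag{8}
$$
Write
$$
m=m_\omega=m_w,\qquad \sigma=\sigma_\omega=\sigma_w,\qquad \Theta(t,s)=\int_0^t\sigma(\tau,s)\,d\tau .
$$
Define the front $s_*(t)$ by $\Phi(t,s_*(t))=\delta$. It decreases in $t$. Since $a\le\delta$, we have $s_*(t)\ge N-\kappa/\mu=15N/16$ on $[0,1]$. We claim that
$$
\sigma(t,s)\ge\tfrac12\kappa\Phi(t,s)\qquad\text{for }0\le t\le1,\quad N/2\le s\le\min(N,s_*(t)). \tag{9}
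$$

Let $t_1\le1$ be maximal such that on $[0,t_1]$
$$
|\sigma|\le3\kappa\Phi\ \text{ for }s\le s_*(t),\qquad\qquad |w|\le4\delta^{-1}a\Phi\ \text{ for all }x\ne0 . \tag{10}
$$
Initially $m=a\chi\Phi$, so $0\le\sigma\le\kappa\Phi$, and $|w|\le2a\Phi$. The vorticities stay supported in a fixed compact annulus, so $t_1>0$. We will strictly improve both constants in (10), which shows that $t_1=1$.

**Expansion of $w$.** Fix $t\le t_1$ and $x$ with $s=s(x)\le s_*(t)$, and abbreviate $\Phi=\Phi(t,s)\le\delta$. Let $X(\tau)$, $0\le\tau\le t$, be the trajectory of $u$ with $X(t)=x$. Put $s_\tau=s(X(\tau))$.

By (5) and (6), $\Phi(\tau,s')\le2\Phi(\tau,s)$ for all $s'$ between $s$ and $s_\tau$. The second bound in (10) gives $|\partial_s\sigma|\le4\delta^{-1}a\Phi$ everywhere, and it allows us to apply Lemma 3(a) to $w$. Together these give
$$
|v(\tau,X)-\sigma(\tau,s)X^*|\le C\delta^{-1}a\,\Phi(\tau,s)\,(1+|s_\tau-s|)\,|X| . \tag{11}
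$$
For large $N$ we have $\delta^{-1}a(1+D)\le\kappa$. The first bound in (10) applies at $(\tau,s)$, because $s\le s_*(t)\le s_*(\tau)$. Hence $|\dot X|\le C(a+\kappa\Phi(\tau,s))|X|$. Since $\int_0^t\kappa\Phi(\tau,s)\,d\tau\le\Phi$, it follows that
$$
|X(\tau)-x|\le C(a+\Phi)|x| . \tag{12}
$$
For small $\delta$ the right side is at most $|x|/2$. So in fact $|s_\tau-s|\le1$ in (11).

By (7) and (12),
$$
X^*\cdot\nabla\bar\omega(\tau,X)=x^*\cdot\nabla\bar\omega_0(x)+O\big(a(a+\Phi)\big).
$$
Similarly, $w_0(X(0))=w_0(x)+O(a\Phi(a+\Phi))$. Now integrate (8) along $X$. The error in (11) contributes at most $Ca^2\Phi/(\delta\kappa)\le Ca^2\Phi$. We obtain
$$
w(t,x)=w_0(x)-\Theta(t,s)\,x^*\cdot\nabla\bar\omega_0(x)+O\big(a\Phi(a+\Phi)\big), \tag{13}
$$
with a constant independent of $\delta$. As $|\Theta|\le3\Phi$, this gives
$$
|w|\le C_1a\Phi\qquad\text{for }s\le s_*(t). \tag{14}
$$
For $s\ge s_*(t)$ we have trivially $|w|\le3a\le3\delta^{-1}a\Phi$. Taking $\delta\le1/C_1$ improves the second bound in (10).

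**The equation for the strain.** For $0\le s\le N$ we have $\chi=1$. Since $x^*\cdot\nabla\varphi=-\sin2\varphi$, in this range
$$
-x^*\cdot\nabla\bar\omega_0=-4a\sin2\varphi\cos4\varphi=2a(\sin2\varphi-\sin6\varphi).
$$
Consider the region
$$
\mathcal R=\{0\le t\le t_1,\ 0\le s\le\min(N,s_*(t))\}.
$$
Applying (3) to (13) gives, on $\mathcal R$,
$$
\partial_s\sigma=a\Phi(0,s)+a\Theta+O\big(a\Phi(a+\Phi)\big).
$$
Because $\kappa\mu=a$, the difference $p=\sigma-\kappa\Phi$ satisfies
$$
\partial_sp=a\int_0^tp\,d\tau+O\big(a\Phi(a+\Phi)\big).
$$
For $s\le0$, (14) and the support bound give $|\sigma|\le Ca\Phi\le\frac14\kappa\Phi$. In particular $|p(t,0)|\le\frac54\kappa\Phi(t,0)$. Define
$$
\mathcal If(t,s)=a\int_0^s\!\int_0^tf\,d\tau\,ds'.
$$
Integrating the equation for $p$ in $s$, we get on $\mathcal R$
$$
(1-\mathcal I)|p|\le\tfrac54\kappa\Phi(t,0)+C_2\kappa\,(a\Phi+\Phi^2). \tag{15}
$$

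If $(t,s)\in\mathcal R$, then $[0,t]\times[0,s]\subset\mathcal R$. So $\mathcal I$ is a positive operator on $C(\mathcal R)$, with $\|\mathcal I^k\|\le(aN)^k/(k!)^2$. Consequently $(1-\mathcal I)^{-1}=\sum_k\mathcal I^k$ preserves order.

For $\gamma=1,2$ let $\Psi_\gamma=\Phi(0,0)e^{\gamma\kappa t+\mu s/\gamma}$. Direct integration, using $\kappa\mu=a$, gives
$$
(1-\mathcal I)\Psi_\gamma\ge\Phi(t,0),\qquad (1-\mathcal I)\big[(1+\kappa t)\Phi\big]\ge\Phi,\qquad (1-\mathcal I)\Phi^2\ge\tfrac34\Phi^2 .
$$
For the middle inequality, note that $(1+\kappa t)\Phi=\partial_t(t\Phi)$. Comparison with (15) yields
$$
\frac{|p|}{\kappa\Phi}\le\tfrac54\min\big(1,e^{\kappa t-\mu s/2}\big)+C_2a(1+\kappa)+\tfrac43C_2\delta\qquad\text{on }\mathcal R. \tag{16}
$$

Now fix $\delta$ satisfying the earlier restrictions and $\delta\le1/(12C_2)$. By (6), the last two terms in (16) sum to at most $\frac14$ for large $N$. Thus $|\sigma|\le\frac52\kappa\Phi$ on $\mathcal R$. If $N\le s\le s_*(t)$, then (14) and the support bound give
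$$
|\sigma(t,s)-\sigma(t,N)|\le C_1a(D+1)\Phi(t,s)\le\tfrac14\kappa\Phi(t,s).
$$
So $|\sigma|\le\frac{11}4\kappa\Phi$ for all $s\le s_*(t)$. This improves the first bound in (10), and $t_1=1$.

Finally, if $s\ge N/2$, then $e^{\kappa t-\mu s/2}\le e^{-3\kappa}\le\frac15$. Hence (16) implies (9).

### Step 3. Behind the front

We show that the strongly deformed inner scales do not cancel the strain. Let $N_1=N-D$ and $J=[N/2,N_1]$.

**Claim.** If $s\in J$ and $\sigma(\tau,s)\ge0$ for $0\le\tau\le t$, then $m(t,s)\ge-Ca^2$.

To prove it, write $\Theta=\Theta(t,s)=\int_0^t|\sigma(\tau,s)|\,d\tau$. Consider the trajectory in $Q$ that has coordinates $(s,z)$ at time $t$, and call its coordinates $(s_\tau,z_\tau)$. Lemma 3 and the bound $|\partial_s\sigma|\le2a$ give
$$
|\dot s_\tau|\le\sigma(\tau,s)+Ca(1+|s_\tau-s|),\qquad |\dot z_\tau-2\sigma(\tau,s)|\le Ca(1+|s_\tau-s|+|z_\tau|).
$$
Gronwall's inequality, applied backward from time $t$, gives first $|s_\tau-s|\le C(1+\Theta)$ and then $|z_\tau|\le C(1+\Theta+|z|)$. Hence
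$$
|z_0-(z-2\Theta)|\le\eta:=Ca(1+\Theta+|z|).
$$
By (5), the trajectory starts where $\chi=1$. So the vorticity it carries is $ag(z_0)+O(a^2)$, where
$$
g(z)=-2\operatorname{sech}z\tanh z
$$
is the profile $-\sin4\varphi$ written in the variable $z$.

We have $|g'(y)|\le Ce^{-|y|}$, and $\eta\le\frac14(1+\Theta+|z|)$ for large $N$. Therefore
$$
|g(z_0)-g(z-2\Theta)|\le C\eta\,e^{-2\Theta+|z|+\eta}\le Ca\,e^{3|z|/2}.
$$
The right side is integrable against $\operatorname{sech}^2z$. By (3), $m(t,s)=aF(\Theta)+O(a^2)$, where
$$
\begin{aligned}
F(\Theta)&=\frac1\pi\int_{\mathbb R} g(z-2\Theta)\operatorname{sech}^2z\,dz\\
&=\frac1\pi\int_0^\infty|g(y)|\big[\operatorname{sech}^2(2\Theta-y)-\operatorname{sech}^2(2\Theta+y)\big]dy .
\end{aligned}
$$
This is nonnegative because $\Theta\ge0$. The claim follows.

Suppose now that $\sigma\ge0$ on $[0,t]\times J$, as is the case for $t=0$. For $s\in J$ with $s\ge s_*(t)$, the claim and (9) give
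$$
\sigma(t,s)\ge\sigma(t,s_*(t))-Ca^2N\ge\tfrac12\delta\kappa-CE^2\ge\tfrac14\delta\kappa .
$$
Combined with (9), this shows
$$
\sigma(t,s)\ge\tfrac14\kappa\min\big(\Phi(t,s),\delta\big)>0\qquad(s\in J). \tag{17}
$$
By continuity in time, (17) holds for all $t\in[0,1]$.

### Step 4. Thinning

For large $N$, $\Phi(t,N_1)=ae^{\kappa t-\mu D}\ge\delta$ whenever $\kappa t\ge\log N$. Hence (17) gives $\sigma(t,N_1)\ge\delta\kappa/4$ at such times, and
$$
\Theta(t,N_1)\ge\tfrac\delta4(\kappa t-\log N)\qquad(0\le t\le1). \tag{18}
$$
Moreover, $\partial_1u_1(t,0)=\sigma(t,\infty)=\sigma(t,N_1)+O(aD)$. This proves (ii) with $c_1=\delta/32$.

Let
$$
S=\{e^{-N}\le r\le2e^{-N},\ \pi/16\le\varphi\le3\pi/16\}.
$$
Then $|S|\ge ce^{-2N}$, and $|\omega_0|\ge a/2$ on $S$. By (5), a trajectory $X$ starting in $S$ satisfies $|s_\tau-N_1|+|z_\tau|\le CD$. Lemma 3(b) gives
$$
\frac d{d\tau}\log X_2=-\sigma(\tau,N_1)+O(E^2),
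$$
so $X_2(t)\le2\exp(-N-\Theta(t,N_1)+CE^2)$. The vorticity vanishes on $\{x_2=0\}$. By Hardy's inequality and conservation of area,
$$
4\|\partial_2\omega(t)\|_2^2\ge\int\frac{\omega(t,x)^2}{x_2^2}\,dx\ge\int_S\frac{\omega_0(x)^2}{X_2(t,x)^2}\,dx\ge ca^2e^{2\Theta(t,N_1)-CE^2}.
$$
By (18) and $a=EN^{-1/2}$, we get $\|\nabla\omega(t)\|_2\ge N^{-1}e^{\delta\kappa t/4}$ for large $N$. This proves (iii) and completes the proof of Proposition 4. ∎

## 4. The torus and positive viscosity

Let $W$ be the solution of Proposition 4 with parameters $E,N$. Put $h=e^{-10N}$, and let $R$ be rotation by $\pi/2$. For $b>0$ and $0\le t\le1/b$ define
$$
G_i(t,x)=b\,W\Big(bt,\frac{R^{-i}x-(h^2,0)}{h^3}\Big),\qquad G=\sum_{i=0}^3G_i .
$$
Each $G_i$ is a mean-zero planar Euler solution, supported in the ball of radius $3h^3$ about $q_i=R^i(h^2,0)$. We regard $G$ as an $R$-invariant function on $\mathbb T^2$. With absolute constants,
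$$
\|G(0)\|_{H^1}\le C_*bE,\qquad \|G\|_\infty\le\frac{2bE}{\sqrt N},\qquad \operatorname{supp}G\subset\{h^2/2<|x|<2h^2\}. \tag{19}
$$

The instability of Section 3 is sensitive to external strain. We have therefore placed the four copies near a centre of four-fold symmetry, where a background flow that is irrotational near that centre has zero gradient.

**Lemma 5.** Fix $E,T>0$. Let $N$ be sufficiently large depending on $E,T$, and let $0<b\le1/T$. Let $\Omega$ be a smooth, mean-zero, $R$-invariant Euler solution on $[0,T]\times\mathbb T^2$, with velocity $U$, such that
$$
\|\nabla U\|_\infty\le\frac N{2T},\qquad \|\Omega\|_{H^3}\le e^N,\qquad \Omega=0\ \text{ on }B(0,e^{-N}). \tag{20}
$$
Let $0\le\nu\le e^{-70N}$. Let $\omega^\nu$ solve (1) with a mean-zero datum satisfying
$$
\|\omega^\nu(0)\|_\infty\le1,\qquad \|\omega^\nu(0)-\Omega(0)-G(0)\|_2\le h^7.
$$
Then for all $\Lambda\ge e^{70N}$ and $t\in[0,T]$,
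$$
\|\nabla P_\Lambda\omega^\nu(t)\|_2\ge\frac bN\exp\big(c_1\sqrt E\,N^{1/4}bt\big)-1 . \tag{21}
$$

*Proof.* In this proof constants may depend on $E$ and $T$. Put $\tilde\omega=\Omega+G$, $\tilde u=\mathcal B\tilde\omega$ and $V_i=K*G_i$. Then
$$
\partial_t\tilde\omega+\tilde u\cdot\nabla\tilde\omega=\nabla\cdot Z,\qquad Z=\Omega\,\mathcal BG+\sum_i(U+\mathcal BG-V_i)\,G_i .
$$

We first estimate $Z$. The periodic Biot–Savart kernel differs from $K$ by a smooth function on $[-\frac32,\frac32]^2$. Since $G_i$ is bounded and has mean zero,
$$
\|\mathcal BG_i-V_i\|_{C^1([-1,1]^2)}\le Ch^9,\qquad |V_i(x)|\le\frac{Ch^9}{|x-q_i|^2}\quad\text{if }|x-q_i|\ge6h^3 .
$$
Thus $|\mathcal BG-V_i|\le Ch^5$ on $\operatorname{supp}G_i$, and $|\mathcal BG|\le Ce^{2N}h^9$ on $\operatorname{supp}\Omega$.

By symmetry, $U(t,0)=0$ and $\nabla U(t,0)$ commutes with $R$. So $\nabla U(t,0)$ is a linear combination of $I$ and $R$. The divergence and curl of $U$ vanish at the origin, so $\nabla U(t,0)=0$. Sobolev embedding gives $\|\nabla^2U\|_\infty\le Ce^N$, and hence $|U|\le Ce^Nh^4$ on $\operatorname{supp}G$. Since $\|G_i\|_2\le Ch^3$, we conclude that
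$$
\|Z\|_2\le Ce^Nh^7 .
$$

By Proposition 4(i) and (20),
$$
\|\nabla\tilde u\|_\infty\le\frac N{2T}+C\sqrt N\le\frac NT,\qquad \|\Delta\tilde u\|_2\le Ce^{3N},\qquad \|\nabla\Delta G\|_2\le Ce^{3N}h^{-6}.
$$
The field $\tilde u$ solves the Euler equations with force $\mathcal B(\nabla\cdot Z)$, whose $L^2$ norm is at most $\|Z\|_2$. The energy estimate for $d=u^\nu-\tilde u$ is therefore
$$
\frac12\frac d{dt}\|d\|_2^2\le\|\nabla\tilde u\|_\infty\|d\|_2^2+\big(\|Z\|_2+\nu\|\Delta\tilde u\|_2\big)\|d\|_2 .
$$
Since $\nu\le h^7$ and $\|d(0)\|_2\le h^7$, it follows that $\|d\|_2\le Ce^{4N}h^7$ on $[0,T]$.

Now test against $\Delta G$. We have $\omega^\nu-\tilde\omega=\operatorname{curl}d$ and $\|\omega^\nu\|_2\le2$, so
$$
\Big|\int(P_\Lambda\omega^\nu-\tilde\omega)\,\Delta G\Big|\le\big(\|d\|_2+2\Lambda^{-1}\big)\|\nabla\Delta G\|_2\le Ce^{7N}h\le1 .
$$
The supports of $\Omega$ and $G$ are disjoint, so $-\int\tilde\omega\Delta G=\|\nabla G\|_2^2$. Hence
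$$
\|\nabla G\|_2^2\le\|\nabla P_\Lambda\omega^\nu\|_2\|\nabla G\|_2+1,
$$
which implies $\|\nabla P_\Lambda\omega^\nu\|_2\ge\|\nabla G\|_2-1$. Finally, $\|\nabla G(t)\|_2=2b\|\nabla W(bt)\|_2$, and Proposition 4(iii) gives (21). ∎

### Proof of Theorem 1

Take
$$
b=1/T,\qquad E=MT/C_*,\qquad N=L/70,\qquad \Omega=0,\qquad \omega_0^\nu=G(0).
$$
The bounds on the datum follow from (19). For small $\nu$ and $T/2\le t\le T$, Lemma 5 gives
$$
\|\nabla\omega^\nu(t)\|_2\ge\frac{70}{TL}\exp\big(2c\sqrt{MT}\,L^{1/4}\big)-1
$$
with an absolute constant $c>0$. For small $\nu$ this exceeds $\exp(c\sqrt{MT}L^{1/4})$. Squaring and integrating over $[T/2,T]$ gives the bound on $\mathcal D_\nu(T)$. ∎

### Proof of Theorem 2

Let $G^{(j)}$ be the function $G$ with parameters
$$
E=1,\qquad N=j!,\qquad b=j^{-2/3},\qquad h=h_j:=e^{-10\,j!},
$$
and set
$$
\omega_0=\sum_{j\ge j_0}G^{(j)}(0).
$$
By (19), the terms have disjoint supports that accumulate only at the origin. Their sup norms tend to zero, and their $H^1$ norms are square summable. So $\omega_0\in H^1\cap C^0$, and it is smooth away from the origin. Choosing $j_0$ large gives $\|\omega_0\|_{H^1}+\|\omega_0\|_\infty\le\min(\varepsilon,1)$.

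Fix $T$ and let $j$ be large. Let $\Omega$ be the Euler solution with datum $\sum_{j_0\le i<j}G^{(i)}(0)$. This datum is smooth, $R$-invariant and bounded by $1$. Its $H^3$ norm is at most $e^{C(j-1)!}$, and it vanishes on $B(0,h_{j-1}^2/2)$. By (2) and $U(t,0)=0$, on $[0,T]$ we have
$$
\|\nabla U\|_\infty\le C_T(j-1)!,\qquad \|\Omega\|_{H^3}\le e^{C_T(j-1)!},\qquad \Omega=0\ \text{ on }B\big(0,e^{-C_T(j-1)!}\big).
$$
Since $(j-1)!=N/j$, condition (20) holds for large $j$. For large $j$ we also have $b\le1/T$ and
$$
\Big\|\sum_{i>j}G^{(i)}(0)\Big\|_2\le Ch_{j+1}^2\le h_j^7 .
$$
Lemma 5 therefore gives, for all sufficiently large $j$,
$$
\|\nabla P_\Lambda\omega^\nu(t)\|_2\ge\frac{j^{-2/3}}{j!}\exp\big(c_1t\,j^{-2/3}(j!)^{1/4}\big)-1 \tag{22}
$$
whenever $0\le t\le T$, $0\le\nu\le e^{-70\,j!}$ and $\Lambda\ge e^{70\,j!}$.

Put $\ell=\log(1/\nu)$ for part (a), and $\ell=\log\Lambda$ for part (b). Choose $j$ with $70\,j!\le\ell<70\,(j+1)!$. For large $\ell$ we have $j\le\log\ell$, so
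$$
j^{-2/3}(j!)^{1/4}\ge c\,\ell^{1/4}j^{-11/12}\ge c\,\ell^{1/4}(\log\ell)^{-11/12}.
$$
The prefactor in (22) is at least $\ell^{-2}$. For $t\ge t_0$ and large $\ell$, the right side of (22) therefore exceeds $\exp(\ell^{1/4}/\log\ell)$. This proves (b) and the first bound in (a). The bound on $\mathcal D_\nu(T)$ follows by taking $t_0=T/2$. ∎

The same proof applies if the series is truncated at the index $j=j(\nu)$. So (a) also holds for a family of smooth data, bounded in $H^1\cap L^\infty$ and independent of $T$. This is exactly the formulation of [10].

## 5. The exponent $1/4$ is optimal for this mechanism

**Proposition 6.** There are absolute constants $\epsilon_0,C>0$ with the following property. Let $N\ge1$, and let $\omega_0$ be smooth and odd-odd on $\mathbb R^2$, supported in $\{e^{-N}/2\le|x|\le2\}$. Assume $\|\nabla\omega_0\|_2\le1$ and $\|\omega_0\|_\infty\le\alpha:=\epsilon_0N^{-1/4}$. Then the Euler solution satisfies
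$$
\Big(\int_0^1|\partial_1u_1(t,0)|^2dt\Big)^{1/2}\le CN^{1/4}.
$$

The data (4) belong to this class when $E$ is a small absolute constant and $N$ is large. By Proposition 4(ii), they attain the bound up to a constant.

*Proof.* Let $X(t,x)$ be the flow and $k(y)=y_1y_2/|y|^4$. Define
$$
\Sigma(t,s)=\frac4\pi\int_{Q\cap\{|x|>e^{-s}\}}\omega_0(x)\,k(X(t,x))\,dx,\qquad H(t)=\sup_s\int_0^t|\Sigma(\tau,s)|\,d\tau .
$$
Then $\Sigma(t,\infty)=\partial_1u_1(t,0)$. Let $t_1\le1$ be maximal such that on $[0,t_1]$
$$
H\le1/\alpha,\qquad |s(X(t,x))-s(x)|\le1/\alpha\quad\text{for }x\in\operatorname{supp}\omega_0. \tag{23}
$$

Fix $x\in Q\cap\operatorname{supp}\omega_0$. Write $\Sigma=\Sigma(t,s(x))$, and let $(s_t,z_t)$ be the coordinates of $X(t,x)$. In Eulerian variables, the integrals defining $\Sigma$ and $\sigma_\omega(t,s_t)$ differ only on an annulus of width $2/\alpha$ in $s$. Since $|\omega|\le\alpha$, they differ by $O(1)$. Lemma 3 then gives
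$$
|\dot s_t|\le|\Sigma|+C,\qquad \dot z_t=2\Sigma+O(1+\alpha|z_t|),\qquad \frac d{dt}\log(X_1X_2)=O(1+\alpha|z_t|).
$$
By Gronwall's inequality and (23), $\alpha|z_t|\le C(1+\alpha|z_0|)$. For small $\epsilon_0$ it follows that
$$
(X_1X_2)^{-1}\le Ce^{|z_0|/8}(x_1x_2)^{-1}.
$$
Using $\operatorname{sech}^2z_t/(X_1X_2)=4k(X)$, we obtain
$$
\frac d{dt}\,\frac{\tanh z_t}{X_1X_2}=8\Sigma\,k(X)+O\Big(\frac{e^{|z_0|/4}}{x_1x_2}\Big).
$$
Multiply by $\omega_0(x)$ and integrate over $Q\cap\{|x|>e^{-s}\}$. The main term becomes $2\pi\int_{-\infty}^s\Sigma\,\partial_s\Sigma=\pi\Sigma(t,s)^2$. Integrating in time and applying the Cauchy–Schwarz inequality,
$$
\begin{aligned}
\int_0^{t_1}\Sigma(t,s)^2dt&\le C\int_Q\frac{|\omega_0|\,e^{|z|/4}}{x_1x_2}\,dx\\
&\le C\Big(\int_Q\omega_0^2\,(x_1^{-2}+x_2^{-2})\,dx\Big)^{1/2}\Big(N\int_{\mathbb R}e^{|z|/2}\operatorname{sech}z\,dz\Big)^{1/2}.
\end{aligned}
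$$
By Hardy's inequality the right side is at most $C\sqrt N$.

Thus both quantities in (23) are at most $CN^{1/4}$, which is less than $1/(2\alpha)$ when $\epsilon_0$ is small. Hence $t_1=1$, and letting $s\to\infty$ finishes the proof. ∎

## References

1. J. Bourgain, D. Li, *Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces*, Invent. Math. 201 (2015).
2. X. Chen, Z. Zhang, *Double exponential growth for the Euler equation on the whole plane*, arXiv:2611.11705.
3. P. Constantin, T. D. Drivas, T. M. Elgindi, *Inviscid limit of vorticity distributions in the Yudovich class*, Comm. Pure Appl. Math. 75 (2022); arXiv:1909.04651.
4. D. Córdoba, L. Martínez-Zoroa, W. Ożański, *Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations*, arXiv:2210.17458.
5. T. M. Elgindi, *Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$*, Ann. of Math. 194 (2021).
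6. T. M. Elgindi, I.-J. Jeong, *Ill-posedness for the incompressible Euler equations in critical Sobolev spaces*, Ann. PDE 3 (2017); arXiv:1603.07820.
7. T. M. Elgindi, I.-J. Jeong, *Symmetries and critical phenomena in fluids*, Comm. Pure Appl. Math. 73 (2020).
8. I.-J. Jeong, *Loss of regularity for the 2D Euler equations*, arXiv:2108.09928.
9. I.-J. Jeong, J. Kim, *Strong ill-posedness for SQG in critical Sobolev spaces*, Anal. PDE 17 (2024).
10. I.-J. Jeong, T. Yoneda, *Enstrophy dissipation and vortex thinning for the incompressible 2D Navier–Stokes equations*, Nonlinearity 34 (2021); arXiv:1912.11479.
11. A. Kiselev, V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014).
12. A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
13. P. Matharu, B. Protas, T. Yoneda, *On maximum enstrophy dissipation in 2D Navier–Stokes flows in the limit of vanishing viscosity*, Physica D 441 (2022), 133517; arXiv:2206.03607.
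14. A. Zlatoš, *Exponential growth of the vorticity gradient for the Euler equation on the torus*, Adv. Math. 268 (2015).
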